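\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\la}{\langle}
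\newcommand{\ra}{\rangle}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Int}{Int}

\begin{document}
\title[A mirror for all constructible sheaves]{The coherent-constructible correspondence for all constructible sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coherent-constructible correspondence matches coherent sheaves on a toric variety with constructible sheaves on $T^n$ whose singular support lies in a rational polyhedral Legendrian. We remove the condition on singular support. We construct a pro-toric stack $\fX$ on which every Lipschitz, subanalytic, translation-invariant homogeneous Hamiltonian defines a line bundle, and we prove that $\Perf(\fX)$ is monoidally equivalent to the category of all $\bR$-constructible sheaves on $T^n$. This gives a mirror for the entire infinitesimal Fukaya category of $T^*T^n$. Tensoring with the line bundle of a Hamiltonian is mirror to its quantized flow. As applications, we compute the Balmer spectrum of constructible sheaves under convolution, and show that membership in convolution ideals on $\bR^n$ is decided by an inequality between bar lengths.
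\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $M$ and $N$ be dual lattices of rank $n\geq 1$, and let $p:M_\bR\to T^n:=M_\bR/M$ be the projection. For a smooth complete fan $\Sigma$ in $N_\bR$, the coherent-constructible correspondence, or CCC, of \cite{Bon06,FLTZ11,Kuw20} is a fully faithful functor
\[
\Coh(X_\Sigma)\hookrightarrow \Sh^b(T^n)
\]
into the bounded derived category of $\bR$-constructible sheaves. It takes tensor products to convolutions, and its image is cut out by a condition on singular support. By \cite{NZ09,Nad09} the target is the derived infinitesimal Fukaya category of $T^*T^n$, so the CCC is a form of homological mirror symmetry.

Even as $\Sigma$ varies, these images fill only a small part of $\Sh^b(T^n)$. They contain nothing as curved as the constant sheaf on a round disc, and a typical Lagrangian brane has no mirror on any toric variety. In this paper we find an algebro-geometric mirror for the whole category.

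The construction is suggested by a theorem of Bose and Williams \cite{BW25}, itself a sheaf-theoretic counterpart of work of Hanlon \cite{Han19}. They show that tensoring with $\cO(D)$ is mirror to the Hamiltonian flow of the support function $\varphi_D$. As $\varphi_D$ is not differentiable, its flow is defined by choosing a family of smoothings over an interval $I=(0,a)$, quantizing their time-one flows by a family of kernels $K_I$ as in \cite{GKS12}, and taking the nearby cycles kernel $\psi(K_I)$. Thus every toric divisor is a Hamiltonian. We enlarge the toric variety until every Hamiltonian is a divisor.

Let $\cH$ be the group of positively homogeneous functions $\varphi:N_\bR\to\bR$ of degree one whose restriction to the unit sphere $S$ is Lipschitz and subanalytic. It contains $M$ as a group of linear functions. Let $\cH^+$ be the monoid of nonnegative elements, and let
\[
R:=\bC[\cH^+]=\bigoplus_{f\in\cH^+}\bC z^f
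\]
be its monoid algebra, graded by $\cH/M$. We treat $R$ as a Cox ring, declaring the locus $z^f=z^g=0$ irrelevant whenever $\min(f,g)=0$. Finite parts of these data define toric stacks of finite type with torus $T_N=\Spec\bC[M]$. These form an inverse system $\fX$, and $\Perf(\fX)$ is the colimit of their categories of perfect complexes (Section \ref{sec:stack}). Each $\varphi\in\cH$ defines a line bundle $\cO(\varphi)$ on $\fX$, as well as a sheaf
\begin{equation}\label{eq:P}
\cP(\varphi):=\pr_!\,\bC_{\{(x,\xi)\,|\,\la x,\xi\ra\leq\varphi(\xi)\}}[n]
\end{equation}
on $M_\bR$, where $\pr:M_\bR\times N_\bR\to M_\bR$ is the projection. Our main result is the following.

\begin{Theorem}\label{thm:main}
There is a symmetric monoidal equivalence
\[
\kappa:(\Perf(\fX),\otimes)\xrightarrow{\ \sim\ }(\Sh^b(T^n),*)
\]
with $\kappa(\cO(\varphi))\cong p_!\cP(\varphi)$ for all $\varphi\in\cH$. If $K_I$ quantizes the time-one flows of a smoothing of $\varphi$, then
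\[
\psi(K_I)\circ\kappa(E)\cong\kappa(\cO(\varphi)\otimes E)
\]
for all $E\in\Perf(\fX)$. If $D$ is a toric Cartier divisor on a complete toric variety, then $\cP(\varphi_D)$ is the image of $\cO(D)$ under the equivariant CCC.
\end{Theorem}

For $n=1$ the stack $\fX$ is $\mathbb{P}^1$ with all real roots of $0$ and $\infty$ adjoined. For $n\geq2$ it has divisors which come from no fan, rational or otherwise. For instance, $\cP(-r|\xi|)$ is the constant sheaf on the open ball of radius $r>0$, placed in degree $-n$. The sections of $\cO(-r|\xi|)$ have a basis indexed by the lattice points of the closed ball.

The closest earlier result is the log-perfectoid mirror symmetry stated by Vaintrob \cite{Vai} and proved by Kuwagaki and Zhang \cite{KZ25}; see also \cite{BH25}. It identifies arbitrary sheaves on $M_\bR$ or $T^n$ with \emph{almost} quasi-coherent sheaves on a non-Noetherian toric stack attached to a fixed fan. Those categories are not compactly generated, and the equivalence does not say which objects are constructible. Theorem \ref{thm:main} identifies the constructible category itself, with ordinary perfect complexes on the other side. The price is that the fan must be replaced by the Lipschitz geometry of the sphere.

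One expects a mirror to be recoverable as the Balmer spectrum of a Fukaya category under fiberwise addition \cite{Sub10,Kuw26}. Theorem \ref{thm:main} lets us compute this spectrum for $T^*T^n$: it is the underlying space of $\fX$, which we decompose into torus orbits in Theorem \ref{thm:spectrum}. On $M_\bR$ the answer can be stated without mentioning $\fX$. Given a compactly supported constructible sheaf $\cF$ and $\xi\in S$, let $\tau_\cF(\xi)\in[0,\infty]$ be the infimum of those $c\geq0$ for which the restriction map
\[
H^*(\{\la x,\xi\ra\geq t\},\cF)\to H^*(\{\la x,\xi\ra\geq t+c\},\cF)
\]
vanishes for all $t$. This is the length of the longest bar in the persistent homology transform \cite{TMB14} of $\cF$ in the direction $\xi$. We obtain the following Nullstellensatz.

\begin{Theorem}\label{thm:null}
Let $\cF$ and $\cG$ be compactly supported constructible sheaves on $M_\bR$. Then $\cF$ lies in the thick convolution ideal of such sheaves generated by $\cG$ if and only if $\tau_\cF\leq C\tau_\cG$ on $S$ for some constant $C>0$.
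\end{Theorem}

Several of our ingredients come from elsewhere. We use the form of the Fourier--Sato transform due to Tamarkin \cite{Tam18}, see also \cite{DA14}. At the level of constructible functions, the description of convolution by multivalued Lipschitz support functions goes back to Br\"ocker and Bernig \cite{Bro05,Ber07}. The covers which govern the topology of $\fX$ are the linear covers of Guillermou and Schapira \cite{GS16}, and we depend on a theorem of Parusi\'nski \cite{Par16} about them.

Section \ref{sec:gen} collects background and defines $\fX$. Section \ref{sec:transform} studies the sheaves $\cP(\varphi)$, computing the morphisms between them (Proposition \ref{prop:hom}) and showing that they generate (Proposition \ref{prop:generate}). In Section \ref{sec:main} we prove the equivariant equivalence (Theorem \ref{thm:equiv}) and then the nonequivariant one (Theorem \ref{thm:nonequiv}). Propositions \ref{prop:toric} and \ref{prop:flow} complete the proof of Theorem \ref{thm:main}, after which we turn to ideals and prove Theorem \ref{thm:null}.

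\section{Generalities}\label{sec:gen}

We fix our notation and state the outside results we will use. We choose a Euclidean norm and an orientation on $N_\bR$, hence on $M_\bR$.

\subsection{Sheaves}
We write $\Sh(X)$ for the stable $\infty$-category of sheaves of complexes of $\bC$-vector spaces on a locally compact Hausdorff space $X$. All functors, including $\Hom$ and $\Gamma$, are derived. For locally closed $Z\subseteq X$, the sheaf $\bC_Z$ is the extension by zero of the constant sheaf. If $X$ is a real analytic manifold, $\Sh^b(X)$ is the subcategory of bounded $\bR$-constructible complexes \cite[Sec. 8.4]{KS94}, and $\Sh^{b,cpt}(X)$ consists of those with compact support. Both are thick in $\Sh(X)$.

Sheaves on a commutative group object over a base space form a symmetric monoidal category under relative $!$-convolution. Change of base and $!$-pushforward along homomorphisms are symmetric monoidal functors. These are formal consequences of the six operations \cite{Vol25}; see \cite{BH25,KZ25} for their use in the present setting.

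Let $V$ and $V^*$ be dual real vector spaces of dimension $d$. The Fourier--Sato transform is an equivalence between bounded conic sheaves on $V$ and on $V^*$ \cite[Sec. 3.7]{KS94}. It is the $!$-integral transform with kernel $\bC_{\{\la v,w\ra\leq0\}}$. Given an orientation, its inverse is the $!$-integral transform with kernel $\bC_{\{\la v,w\ra\geq0\}}[d]$. The same holds for vector bundles.

For $(\xi,t)\in N_\bR\times\bR$ we set
\[
W_{\xi,t}:=\{x\in M_\bR\,|\,\la x,\xi\ra\geq t\}.
\]
Given $\cF\in\Sh(M_\bR)$ and $\xi\neq0$, we call $t$ a \emph{critical value} for $(\cF,\xi)$ if $t=\la x,\xi\ra$ for some $x$ such that $(x,-\xi)$ lies in the singular support $ss(\cF)$.

\begin{Lemma}\label{lem:morse}
Let $\cF$ be bounded and compactly supported, and let $t\leq t'$. If $[t,t')$ contains no critical value for $(\cF,\xi)$, then $\Gamma(W_{\xi,t},\cF)\to\Gamma(W_{\xi,t'},\cF)$ is an isomorphism.
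\end{Lemma}
\begin{proof}
We may assume $t<t'$. The critical values form a compact set, so there are none in $(t-\delta,t')$ for some $\delta>0$. By the microlocal Morse lemma \cite[Cor. 5.4.19]{KS94}, the restriction maps between the complexes $\Gamma(\{\la x,\xi\ra>s\},\cF)$ are isomorphisms for $s$ in this interval. Now take the colimits as $s\nearrow t$ and as $s\nearrow t'$.
\end{proof}

\subsection{Lipschitz subanalytic geometry}
The subanalytic sets in this subsection are bounded, hence definable in the o-minimal structure $\bR_{an}$. We use cell decomposition and definable choice freely. We also need the following two theorems.

\begin{Theorem}[\cite{Kur92}, see also \cite{KP06}]\label{thm:kurdyka}
A bounded subanalytic subset of Euclidean space is a finite disjoint union of subanalytic sets $B$ with the following property. There is a constant $c$ such that any two points $\xi,\xi'\in B$ are joined by a subanalytic arc in $B$ of length at most $c|\xi-\xi'|$.
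\end{Theorem}

\begin{Theorem}[\cite{Par16}]\label{thm:parusinski}
Let $U\subsetneq S$ be open and subanalytic. Then $U$ is a finite union of open subanalytic sets $U_j$, each homeomorphic to an open ball, such that
\[
\dist(\xi,S\smallsetminus U)\leq c\max_j\dist(\xi,S\smallsetminus U_j)
\]
for some constant $c$ and all $\xi\in U$.
\end{Theorem}

The group $\cH$ is closed under pointwise maxima and minima, and its elements are Lipschitz on all of $N_\bR$. We write $\varphi_+:=\max(\varphi,0)$ and $U(\varphi):=\{\xi\in S\,|\,\varphi(\xi)>0\}$.

\begin{Lemma}\label{lem:cover}
Every nonzero $f\in\cH^+$ can be written as $\max(g_1,\dots,g_k)$, where $g_j\in\cH^+$ and each $U(g_j)$ is contractible.
\end{Lemma}
\begin{proof}
If $U(f)\neq S$, cover it by sets $U_j$ as in Theorem \ref{thm:parusinski}. If $U(f)=S$, let $U_1,U_2$ be the complements of two distinct points. Since $f$ is Lipschitz and vanishes off $U(f)$, in either case there is a constant $c>0$ with $f\leq c\max_j\dist(-,S\smallsetminus U_j)$ on $S$. Let $g_j$ be the homogeneous extension of $\min(f,c\dist(-,S\smallsetminus U_j))$. Then $U(g_j)=U_j$ and $\max_jg_j=f$.
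\end{proof}

\subsection{The stack $\fX$}\label{sec:stack}
Consider pairs $\alpha=(Q,\Pi)$ of the following form. The first entry is a finitely generated submonoid $Q\subset\cH^+$ which is saturated in the group $Q^{gp}$ it generates, and for which $M\subseteq Q^{gp}$. The second is a finite set $\Pi$ of pairs $(f,g)\in Q^2$ with $\min(f,g)=0$. The $\alpha$ form a directed set under inclusion, and the monoids $Q$ exhaust $\cH^+$. We set
\[
U_\alpha:=\Spec\bC[Q]\smallsetminus\bigcup_{(f,g)\in\Pi}V(z^f,z^g),\qquad
\fX_\alpha:=[U_\alpha/\Hom(Q^{gp}/M,\bC^\times)].
\]
Here $U_\alpha$ is a normal toric variety, so $\fX_\alpha$ is a toric stack in the sense of \cite{GS15}, with dense torus $T_N$. We write $\fX$ for the inverse system of the $\fX_\alpha$ and define
\[
\Perf(\fX):=\varinjlim_\alpha\Perf(\fX_\alpha),\qquad
\Perf^{T_N}(\fX):=\varinjlim_\alpha\Perf([\fX_\alpha/T_N]).
\]

These categories have a presentation in terms of $R$. Let $L$ be either $\cH$ or $\cH/M$, and grade $R$ by $L$ with $\deg z^f=f$. We write $\Mod^L_R$ for the derived category of $L$-graded modules and $\Perf^L_R$ for its compact objects. Let $\cO(\varphi)$ be the free module on one generator of degree $\varphi$. For $L=\cH$ there is a nonzero map $\cO(\varphi)\to\cO(\varphi')$ exactly when $\varphi\geq\varphi'$, namely $z^{\varphi-\varphi'}$. This matches the usual sign convention for support functions.

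For $f\in\cH^+$ let $K(f)$ be the cone of $z^f:\cO(f)\to\cO(0)$. Let $\cJ^L\subset\Mod_R^L$ be the localizing subcategory generated by the Koszul complexes
\begin{equation}\label{eq:koszul}
\cO(\varphi)\otimes K(f)\otimes K(g),\qquad\varphi\in\cH,\quad\min(f,g)=0.
\end{equation}
It is a tensor ideal, since the $\cO(\varphi)$ generate $\Mod^L_R$.

\begin{Proposition}\label{prop:cox}
The category $\Perf(\fX)$ is the idempotent completion of the Verdier quotient of $\Perf_R^{\cH/M}$ by the complexes \eqref{eq:koszul}. Equivalently, it is the thick subcategory of $\Mod_R^{\cH/M}/\cJ^{\cH/M}$ generated by the $\cO(\varphi)$. The same holds for $\Perf^{T_N}(\fX)$ with the grading group $\cH$.
\end{Proposition}
\begin{proof}
Fix $\alpha$. Quasi-coherent complexes on $\fX_\alpha$ are the quotient of graded $\bC[Q]$-complexes by those supported on the complement of $U_\alpha$. The latter are generated by the twists of the Koszul complexes of the pairs in $\Pi$. Indeed, an object right orthogonal to these twists has no local cohomology along any $V(z^f,z^g)$, hence by Mayer--Vietoris none along their union. Perfect complexes on $\fX_\alpha$ are compact, as we have divided a variety by a diagonalizable group. The localization theorem \cite{Nee92} now gives the first description for $\Perf(\fX_\alpha)$, and we pass to the filtered colimit. The second description follows from the first by \cite{Nee92}. The equivariant case is identical.
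\end{proof}

\begin{Lemma}\label{lem:torsion}
Let $E$ be an ordinary $\cH$-graded $R$-module. Suppose every homogeneous element of $E$ is annihilated by monomials $z^{f_1},\dots,z^{f_k}$ with $\min_jf_j=0$. Then $E\in\cJ^\cH$.
\end{Lemma}
\begin{proof}
Let $f,g\in\cH^+$ and $h=\min(f,g)$. By the octahedral axiom $K(f)$ is an extension of $K(h)$ by a twist of $K(f-h)$, and likewise for $g$. As $\min(f-h,g-h)=0$, it follows that $K(f)\otimes K(g)$ lies in the localizing ideal generated by $\cJ^\cH$ and $K(h)$. Since $K(0)=0$, induction shows that $K(f_1)\otimes\dots\otimes K(f_k)\in\cJ^\cH$ whenever $\min_jf_j=0$.

Using filtered colimits and extensions we may assume $E$ is cyclic, so that one family $z^{f_1},\dots,z^{f_k}$ annihilates all of $E$. Then $E\otimes K(f_1)\otimes\dots\otimes K(f_k)$ has zero differential, hence has $E$ as a summand.
\end{proof}

\section{The half-space transform}\label{sec:transform}

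In this section we study the sheaves $\cP(\varphi)$ by means of a transform which turns them into constant sheaves on hypographs. The two main results are Proposition \ref{prop:hom}, which computes the morphisms between them, and Proposition \ref{prop:generate}, which shows that they generate $\Sh^{b,cpt}(M_\bR)$.

Given $\cF\in\Sh(M_\bR)$, let $\wh{\cF}\in\Sh(N_\bR\times\bR)$ be its $!$-integral transform with kernel $\bC_{\{\la x,\xi\ra\geq t\}}$. Thus
\[
\wh{\cF}_{(\xi,t)}\cong\Gamma_c(W_{\xi,t},\cF).
\]
For a continuous homogeneous function $\varphi$ we set $Z_\varphi:=\{(\xi,t)\,|\,t\leq\varphi(\xi)\}$. We write $\star$ for convolution in $t$ relative to $N_\bR$. The fibers of the addition map $Z_\varphi\times_{N_\bR}Z_{\varphi'}\to Z_{\varphi+\varphi'}$ are compact intervals, and this map is proper, so
\begin{equation}\label{eq:add}
\bC_{Z_\varphi}\star\bC_{Z_{\varphi'}}\cong\bC_{Z_{\varphi+\varphi'}}.
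\end{equation}
In particular, the restriction map from $\bC_{Z_0}$ to the unit $\bC_{N_\bR\times\{0\}}$ makes $\bC_{Z_0}$ an idempotent coalgebra. The image $\cT$ of $\bC_{Z_0}\star-$ is therefore a symmetric monoidal category with unit $\bC_{Z_0}$.

\begin{Proposition}\label{prop:transform}
The functor $\cF\mapsto\wh{\cF}$ is symmetric monoidal from $\Sh(M_\bR)$ to $\cT$, and is fully faithful on bounded sheaves. For any continuous homogeneous $\varphi$ it takes $\cP(\varphi)$ to $\bC_{Z_\varphi}$. If $\varphi\in\cH$, then $\cP(\varphi)\in\Sh^{b,cpt}(M_\bR)$.
\end{Proposition}
\begin{proof}
The transform is the composite of three symmetric monoidal functors. These are pullback to $M_\bR\times N_\bR$, $!$-pushforward along the homomorphism $(x,\xi)\mapsto(\xi,\la x,\xi\ra)$ of groups over $N_\bR$, and $\bC_{Z_0}\star-$.

Pair $M_\bR\times\bR$ with $N_\bR\times\bR$ by $((x,s),(\xi,t))\mapsto st-\la x,\xi\ra$. Let $\cF^c$ be the pullback of $\cF$ to $\{s>0\}$ along $(x,s)\mapsto x/s$, extended by zero. The functor $\cF\mapsto\cF^c$ is an equivalence onto the conic sheaves whose stalks vanish for $s\leq0$. Integrating out $s$ shows that the Fourier--Sato transform of $\cF^c$ is $\wh{\cF}[-1]$, which gives full faithfulness.

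The inverse Fourier--Sato transform of $\bC_{Z_\varphi}[-1]$ is the $!$-pushforward to $M_\bR\times\bR$ of the constant sheaf on
\[
\{(x,s,\xi,t)\,|\,st\geq\la x,\xi\ra,\ t\leq\varphi(\xi)\},
\]
shifted by $n$. We integrate out $t$ first. For $s\leq0$ the fibers are empty or closed half-lines, so the result vanishes. For $s=1$ we have a proper map with interval fibers onto $\{\la x,\xi\ra\leq\varphi(\xi)\}$. The inverse transform is thus $\cP(\varphi)^c$, as claimed.

Finally, let $\varphi\in\cH$ have Lipschitz constant $r$, and let $|x|>r$. Along any line in the direction dual to $x$, the function $\la x,\xi\ra-\varphi(\xi)$ increases strictly from $-\infty$ to $\infty$. The set where it is nonpositive meets each such line in a closed half-line, so $\cP(\varphi)_x=0$. Separating $\xi=0$ from $\xi\neq0$ in \eqref{eq:P} gives a triangle
\begin{equation}\label{eq:sphere}
\pr_*\bC_{\{(x,\xi)\in M_\bR\times S\,|\,\la x,\xi\ra\leq\varphi(\xi)\}}[n-1]\to\cP(\varphi)\to\bC_{M_\bR}[n].
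\end{equation}
The first term is a proper pushforward of a constructible sheaf, so $\cP(\varphi)$ is constructible.
\end{proof}

Note that $\cP(\varphi+m)$ is the translate of $\cP(\varphi)$ by $m\in M$. Taking the stalk of the transform at $(0,0)$ gives an identification $\Gamma(M_\bR,\cP(\varphi))=\bC$ for $\varphi\in\cH$.

\begin{Proposition}\label{prop:hom}
For $\varphi,\varphi'\in\cH$ we have
\[
\Hom(\cP(\varphi),\cP(\varphi'))\cong\fib\big(\bC\to\Gamma(U(\varphi'-\varphi),\bC)\big).
\]
In particular, this complex has cohomology only in degrees $0,\dots,n$, and it vanishes if $U(\varphi'-\varphi)$ is contractible. Its $H^0$ vanishes unless $\varphi\geq\varphi'$. If $\varphi\geq\varphi'$, the complex is one-dimensional, spanned by a map $u_{\varphi,\varphi'}$ which induces the identity on global sections.
\end{Proposition}
\begin{proof}
By Proposition \ref{prop:transform} we must compute $\Hom(\bC_{Z_\varphi},\bC_{Z_{\varphi'}})$, which is the fiber of
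\[
\Gamma(Z_{\varphi'},\bC)\to\Gamma(Z_{\varphi'}\smallsetminus Z_\varphi,\bC).
\]
The space $Z_{\varphi'}$ is contractible, and $Z_{\varphi'}\smallsetminus Z_\varphi$ is homeomorphic to $U(\varphi'-\varphi)\times\bR_{>0}\times(0,1]$. The map $u_{\varphi,\varphi'}$ corresponds to restriction from $Z_\varphi$ to $Z_{\varphi'}$.
\end{proof}

To prove generation we will cut the transform of a constructible sheaf into bands between graphs. The next result supplies the graphs. It is the reason $\cH$ is the right group of functions.

\begin{Proposition}\label{prop:front}
For any $\cF\in\Sh^{b,cpt}(M_\bR)$ there are $\varphi_1\leq\dots\leq\varphi_k$ in $\cH$ such that, for all $\xi\neq0$, every critical value for $(\cF,\xi)$ is one of the $\varphi_i(\xi)$.
\end{Proposition}
\begin{proof}
Let $\Lambda:=\{(x,\xi)\in M_\bR\times S\,|\,(x,-\xi)\in ss(\cF)\}$. By \cite[Sec. 8.3, Thm. 8.4.2]{KS94} this set is compact and subanalytic, and the form $\la dx,\xi\ra$ vanishes almost everywhere along any subanalytic arc in it. Along such an arc we therefore have
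\begin{equation}\label{eq:action}
d\la x,\xi\ra=\la x,d\xi\ra.
\end{equation}
Let $\Phi\subset S\times\bR$ be the image of $\Lambda$ under $(x,\xi)\mapsto(\xi,\la x,\xi\ra)$. By \eqref{eq:action}, the function $\la x,\xi\ra$ is constant on each of the finitely many components of a fiber of $\Lambda\to S$. Hence $\Phi\to S$ has finite fibers.

It follows that $\Phi$ is a finite union of graphs of subanalytic functions $t_i:B_i\to\bR$. After subdividing the $B_i$, we may write $t_i(\xi)=\la x_i(\xi),\xi\ra$ with $x_i$ continuous and subanalytic and $(x_i(\xi),\xi)\in\Lambda$. After subdividing further, the $B_i$ have the property in Theorem \ref{thm:kurdyka} for a common constant $c$. If $\supp\cF$ lies in the ball of radius $r$, integrating \eqref{eq:action} along arcs in $B_i$ shows that $t_i$ is $cr$-Lipschitz. The function
\[
\xi\mapsto\inf_{\eta\in B_i}\big(t_i(\eta)+cr|\xi-\eta|\big)
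\]
is then a Lipschitz subanalytic extension of $t_i$ to $S$, so it defines an element of $\cH$. Sorting finitely many functions pointwise uses only maxima and minima, so we may arrange that they increase.
\end{proof}

\begin{Lemma}\label{lem:bands}
Let $\cF$ be bounded and compactly supported. Let $\varphi_1\leq\dots\leq\varphi_k$ be continuous homogeneous functions, with $k\geq1$, whose values at each $\xi\neq0$ include all critical values for $(\cF,\xi)$. Then
\begin{enumerate}
\item $\wh{\cF}$ vanishes outside $Z_{\varphi_k}$,
\item the natural map to $\wh{\cF}$ from the constant sheaf with stalk $\Gamma(M_\bR,\cF)$ is an isomorphism on $Z_{\varphi_1}$, and
\item $\wh{\cF}$ is locally constant on each $Z_{\varphi_{i+1}}\smallsetminus Z_{\varphi_i}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The first two claims are checked on stalks. They are clear for $\xi=0$, and otherwise follow from Lemma \ref{lem:morse} by letting $t\to\pm\infty$.

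For the third, let $\varphi_i(\xi_0)<t_0\leq\varphi_{i+1}(\xi_0)$, and choose $\varphi_i(\xi_0)<t_1<t_2<t_3<t_4<t_0$. For $(\xi,t)$ in a small neighborhood $O$ of $(\xi_0,t_0)$ in $Z_{\varphi_{i+1}}\smallsetminus Z_{\varphi_i}$, we have $\varphi_i(\xi)<t_1$ and $t_3<t$. As $\supp\cF$ is compact, we may also assume that
\[
W_{\xi,t_1}\supseteq W_{\xi_0,t_2}\supseteq W_{\xi,t_3}\supseteq W_{\xi_0,t_4}
\]
after intersecting with $\supp\cF$. This gives three restriction maps on sections of $\cF$. The composites of consecutive pairs are isomorphisms by Lemma \ref{lem:morse}, so the middle map is an isomorphism. By the same lemma, so is the further restriction from $W_{\xi,t_3}$ to $W_{\xi,t}$. Restriction thus defines an isomorphism from the constant sheaf on $O$ with stalk $\Gamma(W_{\xi_0,t_2},\cF)$ to $\wh{\cF}|_O$.
\end{proof}

\begin{Proposition}\label{prop:generate}
The sheaves $\cP(\varphi)$ with $\varphi\in\cH$ generate $\Sh^{b,cpt}(M_\bR)$ under shifts and cones. The sheaves $p_!\cP(\varphi)$ likewise generate $\Sh^b(T^n)$.
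\end{Proposition}
\begin{proof}
Let $\cC\subset\Sh(N_\bR\times\bR)$ be the stable subcategory generated by the $\bC_{Z_\varphi}$ with $\varphi\in\cH$. By Proposition \ref{prop:transform}, the first claim says that $\wh{\cF}\in\cC$ for all $\cF\in\Sh^{b,cpt}(M_\bR)$. For $\varphi\in\cH$ and $f\in\cH^+$ set $Y(\varphi,f):=Z_{\varphi+f}\smallsetminus Z_\varphi$. The sheaf $\bC_{Y(\varphi,f)}$ is the kernel of $\bC_{Z_{\varphi+f}}\twoheadrightarrow\bC_{Z_\varphi}$, so it lies in $\cC$.

The sheaf $\wh{\cF}$ is bounded with perfect stalks. By Proposition \ref{prop:front} and Lemma \ref{lem:bands}, it is therefore a finite extension of shifts of $\bC_{Z_{\varphi_1}}$ and of finite rank local systems on sets $Y(\varphi,f)$, extended by zero. Let $\cL$ be such a local system, and write $f=\max_jg_j$ as in Lemma \ref{lem:cover}. The sets $Y_j:=Y(\varphi,g_j)$ form a finite closed cover of $Y(\varphi,f)$, so there is a finite exact sequence
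\[
0\to\cL\to\bigoplus_j\cL\otimes\bC_{Y_j}\to\bigoplus_{j<j'}\cL\otimes\bC_{Y_j\cap Y_{j'}}\to\cdots.
\]
Each $Y_j$ is contractible, so $\cL$ is trivial on it and on every intersection. Moreover $\bigcap_{j\in J}Y_j=Y(\varphi,\min_{j\in J}g_j)$. After extension by zero, every term to the right of $\cL$ is thus in $\cC$, and hence so is $\cL$.

For the second claim, recall that a constructible sheaf on $T^n$ is constructible with respect to some subanalytic triangulation \cite[Sec. 8.2]{KS94}. It is therefore built by shifts and cones from constant sheaves on closed simplices. Each simplex lifts to $M_\bR$, so these sheaves lie in $p_!\Sh^{b,cpt}(M_\bR)$.
\end{proof}

\section{Main results}\label{sec:main}

We now prove Theorems \ref{thm:main} and \ref{thm:null}. We begin by constructing the mirror functors, and then treat the equivariant case before the nonequivariant one.

Since $p^*p_!\cP(\varphi')$ is the locally finite sum of the $M$-translates of $\cP(\varphi')$, and since $\cP(\varphi)$ has compact support, we have
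\begin{equation}\label{eq:torushom}
\Hom(p_!\cP(\varphi),p_!\cP(\varphi'))\cong\bigoplus_{m\in M}\Hom(\cP(\varphi+m),\cP(\varphi')).
\end{equation}

\begin{Proposition}\label{prop:functor}
There are colimit-preserving symmetric monoidal functors
\[
\wt{\kappa}:\Mod_R^\cH\to\Sh(M_\bR),\qquad\kappa:\Mod_R^{\cH/M}\to\Sh(T^n)
\]
which take $\cO(\varphi)$ to $\cP(\varphi)$ and $p_!\cP(\varphi)$, respectively. They are bijective on $H^0\Hom(\cO(\varphi),\cO(\varphi'))$, and they annihilate $\cJ^\cH$ and $\cJ^{\cH/M}$.
\end{Proposition}
\begin{proof}
By Proposition \ref{prop:hom} there are no morphisms of negative degree among the $\cP(\varphi)$. They therefore span an ordinary $\bC$-linear category inside $\Sh(M_\bR)$, and $z^{\varphi-\varphi'}\mapsto u_{\varphi,\varphi'}$ identifies the ordinary category of the modules $\cO(\varphi)$ with it. By \eqref{eq:add} and Proposition \ref{prop:transform} there is a unique isomorphism $\cP(\varphi)*\cP(\varphi')\cong\cP(\varphi+\varphi')$ inducing the identity on global sections. The functor of global sections is symmetric monoidal and is faithful on this category. Hence the naturality, associativity, unit and symmetry diagrams commute, and the identification is symmetric monoidal.

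The same reasoning applies on $T^n$. By \eqref{eq:torushom} there are again no morphisms of negative degree. The morphisms $p_!\cP(\varphi)\to p_!\cP(\varphi')$ of degree zero have the basis $p_!u_{\varphi+m,\varphi'}$, where $\varphi+m\geq\varphi'$, and we match these with the monomials $z^{\varphi+m-\varphi'}$. Composition and convolution add the labels $m$, and the constraints inherited from $M_\bR$ have label zero. A morphism with a given label is determined by its effect on global sections, so the required diagrams again commute.

In either case $\Mod_R^L$ is the category of $\bC$-linear presheaves on the $\cO(\varphi)$, with its Day convolution. We obtain $\wt{\kappa}$ and $\kappa$ by extending along colimits.

If $\min(f,g)=0$, then $Z_f\cap Z_g=Z_0$ and $Z_f\cup Z_g=Z_{f+g}$. The transform of $\wt{\kappa}(K(f)\otimes K(g))$ is then the Mayer--Vietoris complex
\[
\bC_{Z_{f+g}}\to\bC_{Z_f}\oplus\bC_{Z_g}\to\bC_{Z_0},
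\]
which is acyclic. So $\wt{\kappa}$ annihilates the complexes \eqref{eq:koszul}, and applying $p_!$ shows that $\kappa$ does too.
\end{proof}

By Proposition \ref{prop:cox}, these functors descend to $\Perf^{T_N}(\fX)$ and $\Perf(\fX)$. We keep the same names for the induced functors.

\begin{Theorem}\label{thm:equiv}
The functor $\wt{\kappa}:\Perf^{T_N}(\fX)\to\Sh^{b,cpt}(M_\bR)$ is a symmetric monoidal equivalence.
\end{Theorem}
\begin{proof}
Given Proposition \ref{prop:generate}, it suffices to prove full faithfulness on the objects $\cO(\varphi)$. Let $\rho:\Sh(M_\bR)\to\Mod_R^\cH$ be the right adjoint of $\wt{\kappa}$, so that $\rho(\cF)_\varphi=\Hom(\cP(\varphi),\cF)$. Since $\wt{\kappa}$ annihilates $\cJ^\cH$, the values of $\rho$ are right orthogonal to $\cJ^\cH$. We claim that the cone of the unit
\[
\cO(\varphi')\to\rho(\cP(\varphi'))
\]
lies in $\cJ^\cH$ for all $\varphi'\in\cH$. Granting this, $\rho(\cP(\varphi'))$ is the localization of $\cO(\varphi')$, and hence
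\[
\Hom_{\Perf^{T_N}(\fX)}(\cO(\varphi),\cO(\varphi'))\cong\rho(\cP(\varphi'))_\varphi=\Hom(\cP(\varphi),\cP(\varphi')),
\]
as required.

By Propositions \ref{prop:hom} and \ref{prop:functor}, the unit is an isomorphism on cohomology in degrees at most zero. Its cone is thus a finite extension of shifts of the modules $E^i:=H^i\rho(\cP(\varphi'))$ with $1\leq i\leq n$. We show that these satisfy the hypothesis of Lemma \ref{lem:torsion}.

Fix $\varphi$ and set $f:=(\varphi'-\varphi)_+$. If $f=0$ then $E^i_\varphi=0$. Otherwise write $f=\max_jg_j$ as in Lemma \ref{lem:cover}, and set $f_j:=f-g_j$. Then $f_j\in\cH^+$ and $\min_jf_j=0$. The function $\varphi'-\varphi-f_j$ equals $g_j$ on $U(f)$ and is nonpositive on the rest of $S$. Hence $U(\varphi'-\varphi-f_j)=U(g_j)$ is contractible, and Proposition \ref{prop:hom} gives $E^i_{\varphi+f_j}=0$. So each $z^{f_j}$ annihilates $E^i_\varphi$.
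\end{proof}

\begin{Theorem}\label{thm:nonequiv}
The functor $\kappa:\Perf(\fX)\to\Sh^b(T^n)$ is a symmetric monoidal equivalence.
\end{Theorem}
\begin{proof}
Let $\rho'$ be the right adjoint of $\kappa$. As before, it suffices to show that the cone of $\cO(\varphi')\to\rho'(p_!\cP(\varphi'))$ lies in $\cJ^{\cH/M}$. By \eqref{eq:torushom} and Proposition \ref{prop:functor}, the cohomology modules of this cone are the modules $E^i$ of the previous proof, with their grading coarsened to $\cH/M$. Coarsening preserves colimits and the complexes \eqref{eq:koszul}, so it takes $\cJ^\cH$ into $\cJ^{\cH/M}$.
\end{proof}

Next we compare with the usual CCC. We write $\cP(D)$ for the twisted polytope sheaf of a toric Cartier divisor $D$ \cite{Zho19}, that is, for the image of $\cO(D)$ under the functor of \cite{FLTZ11}.

\begin{Proposition}\label{prop:toric}
For any toric Cartier divisor $D$ on a complete toric variety, $\cP(\varphi_D)\cong\cP(D)$.
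\end{Proposition}
\begin{proof}
By \cite[Sec. 3]{FLTZ11}, the sheaf $\cP(D)$ is unchanged by refining the fan, and $D\mapsto\cP(D)$ takes sums to convolutions. On a projective refinement $D$ is a difference of ample divisors, so we may assume it is ample with polytope $\Delta$. Then $\cP(D)=\bC_{\Int\Delta}[n]$ and $\varphi_D(\xi)=\min_{x\in\Delta}\la x,\xi\ra$. The set $\Int\Delta\cap W_{\xi,t}$ is all of $\Int\Delta$ if $t\leq\varphi_D(\xi)$. Otherwise it is empty or homeomorphic to a closed half-space. The transform of $\cP(D)$ is therefore $\bC_{Z_{\varphi_D}}$.
\end{proof}

We now turn to flows. A \emph{smoothing} of $\varphi\in\cH$ is a smooth family of homogeneous functions $\varphi_\ep$ on $N_\bR\smallsetminus\{0\}$, for $\ep\in I=(0,a)$, which have a common Lipschitz constant and converge to $\varphi$ uniformly on $S$ as $\ep\to0$. Mollifying $\varphi$ and extending homogeneously from $S$, as in \cite{BW25}, gives one. If $\varphi$ is smooth away from the origin, we may take the constant family.

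Let $K_I\in\Sh(T^n\times T^n\times I)$ be the kernel of \cite{GKS12} which quantizes, at time $s=1$, the flows
\[
(x,-\xi)\mapsto(x+s\,d\varphi_\ep(\xi),-\xi).
\]
Their Hamiltonians are $(x,\xi)\mapsto-\varphi_\ep(-\xi)$. The nearby cycles functor is $\psi=i^*j_*$, where $i$ and $j$ are induced by the inclusions of $\{0\}$ and $I$ in $[0,a)$. The following result completes the proof of Theorem \ref{thm:main}. For $\varphi=\varphi_D$ it is the theorem of \cite{BW25}.

\begin{Proposition}\label{prop:flow}
For any smoothing of $\varphi\in\cH$ and any $\cF\in\Sh(T^n)$, we have $\psi(K_I)\circ\cF\cong(p_!\cP(\varphi))*\cF$.
\end{Proposition}
\begin{proof}
Quantize the same flows on $M_\bR$ and apply them to $\bC_0$. We obtain a sheaf on $M_\bR\times I\times\bR$ which is locally constant away from the points $(s\,d\varphi_\ep(\xi),\ep,s)$. It is therefore supported in $\{|x|\leq r|s|\}$, where $r$ is the common Lipschitz constant. Every nonzero covector in its singular support has nonzero component along $M_\bR$, so its pushforward to $I\times\bR$ is constant of rank one \cite[Prop. 5.4.4]{KS94}. Let $\cP_I$ be its restriction to $s=1$.

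For fixed $\ep$, the only critical value in the direction $\xi$ is $\la d\varphi_\ep(\xi),\xi\ra=\varphi_\ep(\xi)$. Parts (1) and (2) of Lemma \ref{lem:bands} then show that the transform of $\cP_I$ relative to $I$ is $\bC_{\{t\leq\varphi_\ep(\xi)\}}$. The proof of Proposition \ref{prop:transform} applies with the parameter $\ep$, so $\cP_I$ is given by the formula \eqref{eq:P} for the family $\varphi_\ep$.

Setting $\varphi_0=\varphi$, the same formula defines a sheaf $\cP'$ on $M_\bR\times[0,a)$ with $j^*\cP'\cong\cP_I$ and $i^*\cP'\cong\cP(\varphi)$. We claim that $\cP'\to j_*j^*\cP'$ is an isomorphism. By \eqref{eq:sphere} it suffices to check the corresponding statement for the constant sheaf on
\[
\{\la x,\xi\ra\leq\varphi_\ep(\xi)\}\subset M_\bR\times S\times[0,a).
\]
Identifying $N_\bR$ with $M_\bR$ by the norm, the homeomorphism $(x,\xi,\ep)\mapsto(x-\varphi_\ep(\xi)\xi,\xi,\ep)$ takes this set to a product with $[0,a)$, for which the statement is clear. Thus $\psi(\cP_I)\cong\cP(\varphi)$.

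By the uniqueness in \cite[Prop. 3.12]{GKS12}, the family $K_I\circ\bC_0$ is the pushforward of $\cP_I$ to $T^n\times I$. As $p$ is proper on $\{|x|\leq r\}$, it follows that $\psi(K_I\circ\bC_0)\cong p_!\cP(\varphi)$. Finally, by \cite[Sec. 3]{BW25} the kernel $K_I$ is the pullback of $K_I\circ\bC_0$ along $(x,y)\mapsto x-y$. By smooth base change $\psi(K_I)$ is the pullback of $p_!\cP(\varphi)$ along this map, and that is the kernel of convolution with $p_!\cP(\varphi)$.
\end{proof}

It remains to classify ideals. By a homogeneous prime of $R$ we mean a proper homogeneous ideal which is prime with respect to homogeneous elements. We call it \emph{relevant} if it does not contain both $z^f$ and $z^g$ when $\min(f,g)=0$. Let $|\fX|$ be the set of relevant $\cH/M$-homogeneous primes, with its Zariski topology.

We call a subgroup $\fp\subseteq\cH$ \emph{prime} if it has the following two properties:
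\begin{enumerate}
\item if $\varphi\in\fp$ and $|\varphi'|\leq|\varphi|$, then $\varphi'\in\fp$;
\item if $\min(f,g)=0$, then $f\in\fp$ or $g\in\fp$.
\end{enumerate}
These play the role of the cones of a fan. Examples are $\cH$ itself, the functions vanishing at a point of $S$, and the functions which are $O(s^k)$ along a subanalytic arc $\xi(s)$ in $S$ as $s\searrow0$. A prime subgroup defines a total preorder on $\cH$, in which $\varphi\leq_\fp\varphi'$ when $(\varphi-\varphi')_+\in\fp$. Inverting the $z^f$ with $f\in\fp\cap\cH^+$ gives a ring $R_\fp$, which has a basis of monomials $z^\varphi$ with $\varphi\geq_\fp0$.

\begin{Theorem}\label{thm:spectrum}
The Balmer spectrum of $(\Sh^b(T^n),*)$ is $|\fX|$, and as a set
\[
|\fX|=\bigsqcup_{\fp}\Spec\bC[M\cap\fp],
\]
where $\fp$ ranges over the prime subgroups of $\cH$. The points of the Balmer spectrum of $(\Sh^{b,cpt}(M_\bR),*)$ are the prime subgroups themselves, and for $E\in\Perf_R^\cH$ the support of $\wt{\kappa}(E)$ is $\{\fp\,|\,E\otimes R_\fp\neq0\}$. In both categories, $\cF$ lies in the thick ideal generated by $\cG$ if and only if the Balmer support of $\cF$ is contained in that of $\cG$.
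\end{Theorem}
\begin{proof}
By \cite{DS14}, the spectrum of the category of perfect graded complexes over a commutative ring graded by an abelian group is its space of homogeneous primes, with the usual supports. Passing to a Verdier quotient by an ideal removes the supports of its objects, and idempotent completion does not change the spectrum \cite[Sec. 3]{Bal05}. By Proposition \ref{prop:cox} and Theorems \ref{thm:equiv} and \ref{thm:nonequiv}, the two spectra are thus the spaces of relevant primes for the two gradings.

A relevant prime $\fq$ determines the prime subgroup $\{\varphi\,|\,z^{|\varphi|}\notin\fq\}$. The relevant primes which determine a given $\fp$ correspond to the homogeneous primes of the quotient of $R_\fp$ by its noninvertible monomials. This quotient is the group algebra $\bC[\fp]$. Each of its nonzero graded pieces contains a unit, so its homogeneous primes correspond to the primes of its degree zero part. That part is $\bC[M\cap\fp]$ for the grading by $\cH/M$, and $\bC$ for the grading by $\cH$. In the latter case the homogeneous localization at $\fq$ is $R_\fp$.

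Both categories are generated by invertible objects, hence are rigid. Their thick ideals are therefore radical, and the last claim is the classification theorem of \cite[Sec. 4]{Bal05}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:null}]
The restriction maps which define $\tau_\cF$ are obtained by convolving $\wh{\cF}$ with $\bC_{\{t\leq0\}}\to\bC_{\{t\leq-c\}}$. Thus $\tau_\cF(\xi)$ depends only on the restriction of $\wh{\cF}$ to $\{\xi\}\times\bR$. Convolution with $\cP(\varphi)$ translates this restriction, so it does not change $\tau_\cF$. Moreover $\tau$ is invariant under shifts, does not increase on passing to a summand, and is subadditive on triangles by the long exact sequence. By Proposition \ref{prop:generate}, the sheaves $\cF$ with $\tau_\cF\leq C\tau_\cG$ for some $C$ therefore form a thick ideal. This proves one implication.

For the converse, we first relate $\tau_\cF$ to the support of $\cF$. Replacing $\cF$ by a finite sum of its shifts changes neither, so we may assume $\cF=\wt{\kappa}(E)$ for a bounded complex $E$ of finite free modules. Let $e_1,\dots,e_k$ be a basis of $E$, with $e_i$ generating a copy of $\cO(\varphi_i)$, and write
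\[
de_j=\sum_ic_{ij}z^{\varphi_j-\varphi_i}e_i,\qquad c_{ij}\in\bC.
\]
Let $\overline{E}$ be the complex of vector spaces with matrix $(c_{ij})$. Call $b\in\bR^k$ admissible if $b_i\leq b_j$ whenever $c_{ij}\neq0$. An admissible $b$ defines a tower of quotient complexes $\overline{E}/\la e_i\,|\,b_i<t\ra$ indexed by $t\in\bR$, and we let $\lambda(b)$ be the length of its longest bar. The transform of $\cF$ is the complex with terms $\bC_{Z_{\varphi_i}}$ and matrix $(c_{ij})$, so
\[
\tau_\cF(\xi)=\lambda(\varphi_1(\xi),\dots,\varphi_k(\xi)).
\]

Fix a prime subgroup $\fp$. Number the basis so that $\varphi_1\leq_\fp\dots\leq_\fp\varphi_k$, breaking ties by decreasing cohomological degree. Then $(c_{ij})$ is strictly upper triangular, and
\[
\delta_\cF:=\sum_{i<j}(\varphi_i-\varphi_j)_+\in\fp.
\]
By Barannikov's normal form \cite{Bar94}, an upper triangular change of basis splits $\overline{E}$ into pairs $e_j\mapsto e_i$ with $i<j$ and unpaired cycles. Since $z^{\varphi_j-\varphi_i}\in R_\fp$ for $i\leq j$, this change of basis lifts to $E\otimes R_\fp$. Let $\ell_\cF\in\cH^+$ be the maximum of $0$ and the functions $\varphi_j-\varphi_i$ over all pairs. We find that $\fp$ lies outside the support of $\cF$ exactly when $\overline{E}$ is acyclic and $\ell_\cF\in\fp$.

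If $\overline{E}$ is not acyclic, then $\tau_\cF=\infty$ everywhere. If it is acyclic, we claim that
\begin{equation}\label{eq:bars}
|\tau_\cF-\ell_\cF|\leq3\delta_\cF\quad\text{on }S.
\end{equation}
Indeed, fix $\xi$ and set $b_i:=\max_{j\leq i}\varphi_j(\xi)$. The vector $b$ is increasing, hence admissible, and $0\leq b_i-\varphi_i(\xi)\leq\delta_\cF(\xi)$. The towers for $b$ and for $(\varphi_i(\xi))$ are thus $\delta_\cF(\xi)$-interleaved, so $|\tau_\cF(\xi)-\lambda(b)|\leq2\delta_\cF(\xi)$. Our change of basis respects the tower for $b$, so $\lambda(b)$ is the maximum of $0$ and the numbers $b_j-b_i$ over all pairs. This differs from $\ell_\cF(\xi)$ by at most $\delta_\cF(\xi)$, proving \eqref{eq:bars}.

Now suppose $\tau_\cF\leq C\tau_\cG$, and let $\fp$ lie outside the support of $\cG$. Applying the above to $\cG$, we see that $\tau_\cG$ is finite and $\ell_\cG\in\fp$. Hence $\tau_\cF$ is finite and $\overline{E}$ is acyclic. By \eqref{eq:bars} for $\cF$ and for $\cG$,
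\[
0\leq\ell_\cF\leq3\delta_\cF+C(\ell_\cG+3\delta_\cG).
\]
We may take $C$ to be an integer, and then the right side lies in $\fp$. So $\ell_\cF\in\fp$, and $\fp$ lies outside the support of $\cF$. The result now follows from Theorem \ref{thm:spectrum}.
\end{proof}

\begin{Remark}
Let $\Delta\subseteq\Delta'$ be nonempty compact convex subanalytic sets. For $\cF=\bC_{\Delta'\smallsetminus\Delta}$ we have $\tau_\cF(\xi)=\max_{\Delta'}\xi-\max_\Delta\xi$. By Theorem \ref{thm:null}, the ideal generated by $\cF$ thus records not only the directions in which the two bodies touch, but also the order to which their support functions agree there.
\end{Remark}

\begin{Remark}
We have not given an intrinsic description of the perfect complexes on $\fX$ whose mirrors have singular support in a prescribed curved Legendrian. Our proofs also use subanalyticity in an essential way, through Theorems \ref{thm:kurdyka} and \ref{thm:parusinski}, and we make no claim about sheaves whose singular support is merely smooth.
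\end{Remark}

\end{document}
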